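\documentclass[a4paper,10pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bl}{\mathrm{bl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}
\title{On the rational homotopy type of Hamiltonian GKM manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous space is formal if its isotropy action is equivariantly formal. We show that the analogous implication fails for Hamiltonian torus actions with finitely many fixed points, and we determine all dimensions and ranks in which it fails. In particular, such manifolds need not have the homotopy type of a compact K\"ahler manifold. For every $k$ we also find a GKM$_k$ graph which is shared by infinitely many rational homotopy types.
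\end{abstract}

\maketitle

\section{Introduction}

Let a compact connected Lie group $G$ act on a closed manifold $X$. The action is called \emph{equivariantly formal} if $H_G^{\ast}(X;\QQ)$ is free over $H^{\ast}(BG;\QQ)$. The name is due to Goresky, Kottwitz, and MacPherson \cite{GKM}. They singled out a class of equivariantly formal torus actions, now called GKM actions, for which both the equivariant and the ordinary cohomology ring can be read off from a finite labelled graph. In Rational Homotopy Theory, on the other hand, a simply-connected space is called \emph{formal} if its cohomology ring is a model for it. A formal GKM manifold can therefore be reconstructed from its graph up to rational homotopy equivalence.

Although their definitions are unrelated, the two kinds of formality tend to occur together; see \cite{AmannKollross,AmannZoller} for discussions of this. The connection is closest for the isotropy action of $K$ on a quotient $G/K$ of compact connected Lie groups. Symmetric spaces are formal, and their isotropy actions are equivariantly formal \cite{Goertsches}. The same holds if $K$ is the fixed point group of an arbitrary automorphism \cite{GoertschesNoshari}. Carlson and Fok proved that equivariant formality of the isotropy action always forces $G/K$ to be formal \cite[theorem A]{CarlsonFok}; see also \cite{Fok} for recent work on such actions. It is by this route that Hagh Shenas Noshari obtained the formality of $\ZZ_2\times\ZZ_k$-symmetric spaces \cite{Noshari}. One would like to know whether a general principle is at work here. Some condition on the fixed point set is needed, because trivial actions are equivariantly formal. In the case of $G/K$, the fixed point set of a maximal torus of $K$ is a finite union of Lie groups, and hence formal. The most favourable situation is that the fixed point set is finite.

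The main source of equivariantly formal actions with finitely many fixed points are Hamiltonian torus actions, and for these the question is tied to an older one, namely how far they can be from K\"ahler geometry. The underlying manifold is K\"ahler, and thus formal \cite{DGMS}, if the torus has half its dimension \cite{Delzant} or if it is $4$-dimensional \cite{Karshon}. Tolman \cite{Tolman} and Woodward \cite{Woodward} found $6$-dimensional examples without an \emph{invariant} K\"ahler structure, but these turned out to be diffeomorphic to a K\"ahler manifold \cite{GKZ-six}; see also \cite{GKZ-fibrations,LindsayPanov}. There are simply-connected non-formal symplectic manifolds \cite{BabenkoTaimanov,FernandezMunoz}, and their products with $S^2$ carry Hamiltonian circle actions, but then the fixed point set is already non-formal. To the best of our knowledge, it has remained open whether a closed symplectic manifold which admits a Hamiltonian torus action with finitely many fixed points must be formal, or even homotopy equivalent to a compact K\"ahler manifold. We answer both questions.

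\begin{theorem}\label{thm-main}
Let $1\leq r\leq n$. There exists a non-formal closed connected symplectic manifold of dimension $2n$ with an effective Hamiltonian $T^r$-action having finitely many fixed points if and only if $n\geq 4$ and $r<n$. If in addition $r\geq 2$, the action can be chosen to be GKM.
\end{theorem}

None of these manifolds has the rational homotopy type of a compact K\"ahler manifold. All of them are derived from one family in dimension eight. Recall that a GKM action is of type GKM$_k$ if any $k$ weights at any fixed point are linearly independent.

\begin{theorem}\label{thm-eight}
There are closed, simply-connected, symplectic $8$-manifolds $X_0,X_1,X_2,\ldots$ with effective Hamiltonian $T^3$-actions of type GKM$_3$ such that
\begin{enumerate}
\item all $X_d$ have the same GKM graph, and $X_0$ is a projective toric manifold;
\item $X_d$ is not formal if $d\geq 1$;
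\item no two of the $X_d$ are homotopy equivalent.
\end{enumerate}
\end{theorem}

It was known that a GKM graph need not determine the homotopy type: in \cite{GKZ-rigid} the two $S^2$-bundles over $S^6$ are given GKM actions with the same graph. Those two manifolds are not symplectic, and they are formal and rationally equivalent. One might still hope that the graph determines the rational homotopy type up to finitely many possibilities, at least when the weights are sufficiently independent. This is false as well.

\begin{theorem}\label{thm-all-k}
For every $k\geq 2$ there is a projective toric manifold $Y_0$ with a GKM$_k$ action of a subtorus $T$ having the following property. There are closed, simply-connected, non-formal Hamiltonian $T$-manifolds of infinitely many rational homotopy types which are equivariantly diffeomorphic to $Y_0$ near the set of all non-free orbits. In particular, they are of type GKM$_k$ and have the same graph as $Y_0$.
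\end{theorem}

Let us describe the proofs. After collecting known results in Section \ref{sec-preliminaries}, we deduce Theorem \ref{thm-main} from Theorem \ref{thm-eight} in Section \ref{sec-reduction}. The constructions rest on two observations. First, the free orbits of a toric manifold $N$ form a single equivariant cell, so equivariant maps out of $N$ which are constant near the non-free orbits are easy to write down. Such maps are invisible to the GKM graph. Second, the graph of \emph{any} smooth map out of $N$ becomes a symplectic submanifold once the symplectic form of $N$ is scaled up. Blowing up the graph thus turns homotopy-theoretic information about the map into information about a Hamiltonian manifold.

In Section \ref{sec-construction} we obtain $X_d$ by blowing up an $S^2$-bundle over $(\CP^1)^3$ along four disjoint copies of $\CP^1\times\CP^1$, one of which is such a graph. In Section \ref{sec-computation} we compute a triple linking number of these submanifolds and identify it with a value of the pentagonal Massey tensor of Nagy and Nordstr\"om \cite{NagyNordstrom}. The integer $d$ resembles the painting invariant of Karshon and Tolman \cite{KarshonTolman}, and the use of blow-ups to leave the K\"ahler category goes back to McDuff \cite{McDuff-examples}.

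Sections \ref{sec-all-k} and \ref{sec-types} contain the proof of Theorem \ref{thm-all-k}. There we pull back the family of all one-point blow-ups of a toric manifold $M$ along equivariant maps $\CP^r\to M$. This family was used in \cite{Kedra,McDuff-blowup} to detect homotopy groups of symplectomorphism groups. We show that the rational homotopy type of the total space remembers the element of $\pi_{2r}(M)\otimes\QQ$ defined by the map, up to scaling and finite ambiguity.

\section{Preliminaries}\label{sec-preliminaries}

We recall the facts about Hamiltonian actions and rational homotopy types that will be needed. Our general references are \cite{McDuffSalamon} and \cite{FHT}. We write $T^r=\RR^r/\ZZ^r$, and we mostly omit the sign $\wedge$ in products of differential forms.

\subsection{Hamiltonian actions}
By a \emph{Hamiltonian $T$-manifold} we mean a closed connected symplectic manifold $X$ with a Hamiltonian action of a torus $T$. Suppose that there are only finitely many fixed points. The action is of \emph{type GKM$_k$}, where $k\geq2$, if at each fixed point any $k$ of the weights of the tangent representation are linearly independent, and it is \emph{GKM} if it is of type GKM$_2$. In that case the orbits of dimension at most one form a finite union of $2$-spheres. Its orbit space, with each edge labelled by the weight of the corresponding sphere, is the \emph{GKM graph}.

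\begin{proposition}[\cite{Frankel,GKM}]\label{prop-hamiltonian}
A Hamiltonian $T$-manifold $X$ with finitely many fixed points is homotopy equivalent to a finite complex with cells in even dimensions only. In particular, $X$ is simply-connected and the action is equivariantly formal. If the action is GKM, then its graph determines the ring $H^{\ast}(X;\QQ)$.
\end{proposition}

We will repeatedly pass to a subtorus $T'\subseteq T$. Every component of $X^{T'}$ is a Hamiltonian $T$-manifold and so contains a point of $X^T$. Hence $X^{T'}=X^T$ whenever $X^T$ is finite and no weight at a point of $X^T$ vanishes on the Lie algebra of $T'$.

A symplectic torus action on a closed simply-connected manifold is Hamiltonian. Our invariant symplectic forms will come from two standard constructions.

\begin{proposition}[\cite{Thurston}]\label{prop-thurston}
Let $\pi\colon P\to B$ be an equivariant fiber bundle of closed $T$-manifolds. Let $\omega_B$ be an invariant symplectic form on $B$, and let $\eta$ be a closed invariant $2$-form on $P$ which is non-degenerate on each fiber. Then $\eta+K\pi^{\ast}\omega_B$ is an invariant symplectic form for all sufficiently large $K$.
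\end{proposition}

If $P$ is the $S^2$-bundle associated with an equivariant principal $\mathrm{SO}(3)$-bundle, one may take for $\eta$ the coupling form of an invariant connection \cite[chapter 6]{McDuffSalamon}. Wherever the connection is that of a product, $\eta$ is the area form of the factor $S^2$.

\begin{proposition}[\cite{McDuff-examples,GuilleminSternberg}]\label{prop-blow-up}
Let $P$ be a Hamiltonian $T$-manifold and $L\subseteq P$ a closed, connected, invariant, symplectic submanifold of codimension four. Let $X\to P$ be the blow-up along $L$, formed with an invariant compatible complex structure on the normal bundle. Then $X$ carries an invariant symplectic form, $\pi_1(X)=\pi_1(P)$, and $H^2(X;\ZZ)=H^2(P;\ZZ)\oplus\ZZ e$, where $e$ is Poincar\'e dual to the exceptional divisor.
\end{proposition}

Suppose in addition that the normal bundle of $L$ is trivial, if we disregard the action. The preimage $\tilde U\subseteq X$ of a closed tubular neighbourhood $U$ of $L$ then is the product of $L$ with a blown-up $4$-ball. Let $\tau$ be a Thom form of $L$ and $\epsilon$ a Thom form of the exceptional divisor, supported in the interiors of $U$ and $\tilde U$, respectively. Since the exceptional curve in the blown-up ball has self-intersection $-1$, we have
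\begin{align}\label{eq-blow-up}
\epsilon^2+\tau=\dd\lambda
\end{align}
for some $3$-form $\lambda$ supported in the interior of $\tilde U$. Here and below, forms on $P$ are pulled back to $X$ without change of notation.

\subsection{Rational homotopy theory}
We use the following facts about formality.

\begin{proposition}\label{prop-formality}
Compact K\"ahler manifolds are formal \cite{DGMS}, and so are closed simply-connected manifolds of dimension at most six \cite{NeisendorferMiller}. A retract of a formal space is formal \cite[chapter 2]{FOT}. The de Rham algebra of a formal manifold is connected to its real cohomology by a chain of quasi-isomorphisms of commutative differential graded algebras \cite[section 12]{FHT}.
\end{proposition}

The obstruction which we use is a special value of the pentagonal Massey tensor of \cite{NagyNordstrom}; a similar product appears in \cite{FernandezMunoz}. We include the short verification of its properties. Let $A$ be a commutative differential graded algebra with $H^3(A)=0$. A \emph{pentagon} is a tuple $v=(v_i)_{i\in\ZZ/5}$ of classes in $H^2(A)$ such that $v_iv_{i+1}=0$ for all $i$. Choose cocycles $\alpha_i$ representing $v_i$ and elements $\gamma_i$ with $\dd\gamma_i=\alpha_i\alpha_{i+1}$, and put
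\begin{align*}
\Theta:=\sum_{i\in\ZZ/5}\alpha_i\,\gamma_{i+1}\,\gamma_{i+3}.
\end{align*}

\begin{proposition}\label{prop-pentagon}
The element $\Theta$ is closed, and its class $\Pi(v)\in H^8(A)$ depends only on $v$. The class $\Pi(v)$ is natural for morphisms between algebras with $H^3=0$. It vanishes if $A$ is the de Rham algebra of a formal manifold.
\end{proposition}
\begin{proof}
We have $\dd\Theta=\sum_i\alpha_i\alpha_{i+1}\alpha_{i+2}\gamma_{i+3}-\sum_i\alpha_i\alpha_{i+3}\alpha_{i+4}\gamma_{i+1}$, and replacing $i$ by $i+2$ turns the second sum into the first.

Since $H^3(A)=0$, we can only change $\gamma_1$ by an exact element $\dd\zeta$. This changes $\Theta$ by $\dd\zeta\,(\alpha_5\gamma_3-\alpha_3\gamma_4)$, which is exact because the second factor is closed. If $\alpha_1$ is replaced by $\alpha_1+\dd\beta$, we may replace $\gamma_1$ by $\gamma_1+\beta\alpha_2$ and $\gamma_5$ by $\gamma_5+\beta\alpha_5$. Then $\Theta$ changes by
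\begin{align*}
\dd\beta\,\gamma_2\gamma_4-\beta\alpha_2\alpha_3\gamma_4+\beta\gamma_2\alpha_4\alpha_5=\dd(\beta\gamma_2\gamma_4).
\end{align*}
By cyclic symmetry $\Pi(v)$ is well-defined, and naturality follows. If the differential of $A$ is zero, we can take all $\gamma_i$ to be zero. The last assertion thus follows from Proposition \ref{prop-formality}.
\end{proof}

For a simply-connected space $Z$ of finite type we denote by $Z_{\QQ}$ its rationalization and by $\LL(Z)$ its rational homotopy Lie algebra. Thus $\LL(Z)_j=\pi_{j+1}(Z)\otimes\QQ$, and the bracket is the Whitehead product up to sign.

\begin{proposition}[{\cite[section 24]{FHT}}]\label{prop-wedge}
The Lie algebra $\LL(Z\vee Z')$ is the free product of $\LL(Z)$ and $\LL(Z')$. Its enveloping algebra is therefore the direct sum of $\QQ$ and of all alternating tensor products of the augmentation ideals of $U\LL(Z)$ and $U\LL(Z')$.
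\end{proposition}

In particular, the homotopy Lie algebra of a finite wedge of copies of $\CP^{\infty}$ is generated by elements $\ell_j$ of degree one, one for each summand. Its enveloping algebra is the free associative algebra on the $\ell_j$ modulo the relations $\ell_j^2=0$. The words in which no two adjacent letters agree form a basis of it.

\section{From arbitrary dimensions to dimension eight}\label{sec-reduction}

We first show that Theorem \ref{thm-main} is a consequence of Theorem \ref{thm-eight}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $X$ be an effective Hamiltonian $T^r$-manifold of dimension $2n$ with finitely many fixed points. It is simply-connected, so it is formal if $n\leq3$. If $r=n$, then $X$ is K\"ahler by Delzant's theorem \cite{Delzant}, and again it is formal.

Now let $n\geq4$ and $r<n$, and put $X=X_1\times(\CP^1)^{n-4}$. This manifold is not formal, because it retracts onto $X_1$. The product action of $T^3\times T^{n-4}$ is effective, Hamiltonian, and of type GKM$_3$. Consider the $r$-dimensional subspaces of the Lie algebra of this torus on which any $\min(r,3)$ weights at any fixed point remain linearly independent. They form a finite intersection of non-empty Zariski open subsets of the Grassmannian, so one of them is rational. The corresponding subtorus acts as required.
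\end{proof}

\section{Twisting a toric manifold}\label{sec-construction}

In this section we construct the manifolds $X_d$ and prove the first part of Theorem \ref{thm-eight}. Let $S=\CP^1=\CC\cup\{\infty\}$, on which $\theta\in\RR/\ZZ$ acts by $\theta\cdot z=e^{2\pi\mathrm{i}\theta}z$. Then $T^2$ acts on $N:=S\times S$, and $T:=T^3$ acts on $B:=N\times S$. The free orbits in $N$ form the set $N^{\circ}=T^2\cdot\RR_{>0}^2$.

For a point $y$ of the unit sphere $S^2\subseteq\RR^3$ let $R_y(\theta)$ be the rotation by $2\pi\theta$ about the oriented axis through $y$. Fix antipodal points $a$ and $c=-a$. Given $d\geq0$, choose a smooth map $f\colon\RR_{>0}^2\to S^2$ of degree $d$ which equals $a$ outside of $[1,2]^2$. For $d=0$ we take the constant map. Define $\phi\colon N\to S^2$ by
\begin{align*}
\phi\bigl((\theta_1,\theta_2)\cdot s\bigr)=R_a(\theta_1+2\theta_2)f(s)\quad\text{for }s\in\RR_{>0}^2,
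\end{align*}
and by $\phi=a$ outside of $N^{\circ}$. This map is smooth. It vanishes on $H_2(N)$, because it is constant on $S\times\{0\}$ and $\{0\}\times S$. We fix an invariant open neighbourhood $O$ of $N-N^{\circ}$ whose closure is disjoint from $T^2\cdot[1,2]^2$.

Next, we define an equivariant $S^2$-bundle over $B$. Put
\begin{align*}
P^{-}=N\times(S-\{\infty\})\times S^2,\qquad P^{+}=N\times(S-\{0\})\times S^2.
\end{align*}
Write $\phi^{-}=\phi$, and let $\phi^{+}\colon N\to S^2$ be the constant map with value $a$. We let $T$ act on $P^{\pm}$ by
\begin{align*}
\theta\cdot(n,z,y)=\bigl((\theta_1,\theta_2)\cdot n,\ \theta_3\cdot z,\ R_a(\theta_1+2\theta_2)R_{\phi^{\pm}(n)}(2\theta_3)\,y\bigr).
\end{align*}
This is an action, because $\phi^{\pm}$ is equivariant and $gR_y(\theta)g^{-1}=R_{gy}(\theta)$ for $g\in\mathrm{SO}(3)$. For the same reasons the identification
\begin{align*}
P^{-}\ni(n,\theta_3\cdot t,y)\sim\bigl(n,\theta_3\cdot t,R_a(2\theta_3)R_{\phi(n)}(-2\theta_3)\,y\bigr)\in P^{+},\qquad t\in\RR_{>0},
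\end{align*}
is equivariant. It defines an equivariant $S^2$-bundle $P\to B$ with structure group $\mathrm{SO}(3)$.

The identification is the identity in two cases. The first is that $\phi(n)=a$. Hence, over a neighbourhood of $\overline{O}\times S$, the $T$-manifold $P$ is a product and independent of $d$. The second is that $\theta_3=0$. Hence the part of $P$ which lies over the arc $[0,\infty]\subseteq S$ is a product
\begin{align}\label{eq-W}
W=N\times[0,\infty]\times S^2.
\end{align}

Consider the four invariant submanifolds
\begin{align*}
L_1&=\{(n,0,\phi(n))\,|\,n\in N\}\subseteq P^{-}, & L_3&=S\times\{0\}\times S\times\{c\},\\
L_2&=N\times\{\infty\}\times\{a\}\subseteq P^{+}, & L_4&=S\times\{\infty\}\times S\times\{c\}.
\end{align*}
They are pairwise disjoint, since $L_3$ and $L_4$ lie over $O\times S$, where $\phi=a$. Each $L_j$ is a section of $P$ over a complex hypersurface $B_j\cong S\times S$ of $B$, and we orient it accordingly.

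Choose an invariant connection on $P$ which is the product connection over $O\times S$, and apply Proposition \ref{prop-thurston} to the product K\"ahler form of $B$. For large $K$ we obtain an invariant symplectic form for which all $P|_{B_j}$ and all $L_j$ are symplectic submanifolds with their given orientations. Over $O\times S$ it is a product K\"ahler form. The symplectic normal bundle of $L_j$ is a sum of two oriented plane bundles, namely its normal bundle in $P|_{B_j}$ and the restriction of the normal bundle of $P|_{B_j}$. Both are trivial; for $j=1$ the first one is $\phi^{\ast}TS^2$, whose Euler class vanishes.

We define $X_d$ to be the blow-up of $P$ along $L_1,\ldots,L_4$. By Proposition \ref{prop-blow-up} it is a simply-connected Hamiltonian $T$-manifold. The action is effective, as it is so on $B$.

\begin{proposition}\label{prop-same-graph}
The manifold $X_0$ is a projective toric manifold. For every $d$ the action on $X_d$ is of type GKM$_3$ and has the same graph as the action on $X_0$.
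\end{proposition}
\begin{proof}
Identify $S^2$ equivariantly with $S$, so that $a$ corresponds to $0$. For $d=0$ we have $P=S\times S\times S\times S$, and each $L_j$ is an intersection of two toric divisors. So $X_0$ is toric, and the rays of its fan are spanned by the standard basis vectors of $\RR^4$, their negatives, and the vectors
\begin{align*}
(0,0,\pm1,1),\qquad(0,\pm1,0,-1).
\end{align*}
The torus $T$ acts as the subtorus of $T^4$ with Lie algebra $\liet=\{\theta_4=\theta_1+2\theta_2+2\theta_3\}$, and $\liet$ contains none of these vectors. At a fixed point of $T^4$, the common kernel of any three of the four weights is the line spanned by a ray. These three weights thus restrict to a basis of $\liet^{\ast}$, and the action on $X_0$ is of type GKM$_3$.

Every orbit of $X_d$ which lies over $N^{\circ}\times S$ has dimension at least two. So all orbits of dimension at most one lie over $O\times S$, and there $X_d$ agrees with $X_0$.
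\end{proof}

We finish this section by computing some products in cohomology. Let $h_1,h_2,h_3$ be the standard generators of $H^2(B;\ZZ)$. The bundle $P$ is trivial over each of $\{\infty\}\times S\times S$, $S\times\{\infty\}\times S$, and $N\times\{\infty\}$, and these submanifolds carry $H_2(B)$ and $H_4(B)$. Therefore its classes $w_2$ and $p_1$ vanish. It follows that the Euler class of the vertical tangent bundle is $2x$ for an integral class $x$ with $x^2=0$, and that
\begin{align*}
H^{\ast}(P;\ZZ)=\ZZ[h_1,h_2,h_3,x]/(h_1^2,h_2^2,h_3^2,x^2).
\end{align*}
On $W$, and on each of the products $P|_{B_j}$, the class $x$ is pulled back from the generator of $H^2(S^2)$. In particular it vanishes on each $L_j$. As $\phi$ is zero on $H_2(N)$, the K\"unneth formula shows that $L_1$ and $L_2$ are homologous in $W$. Hence $L_1$ and $L_2$ are Poincar\'e dual to $h_3x$, while $L_3$ and $L_4$ are dual to $h_2x$.

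Let $e_1,\ldots,e_4$ be the classes of the exceptional divisors. Together with $h_1,h_2,h_3,x$ they form a basis of $H^2(X_d;\ZZ)$. By the above and \eqref{eq-blow-up},
\begin{align}\label{eq-relations}
xe_j=0,\qquad e_ie_j=0\ \ (i\neq j),\qquad e_1^2=e_2^2=-h_3x,\qquad e_3^2=e_4^2=-h_2x.
\end{align}

\begin{lemma}\label{lem-V}
The span $V$ of $x,e_1,\ldots,e_4$ is the only $5$-dimensional subspace of $H^2(X_d;\RR)$ all of whose elements satisfy $v^3=0$.
\end{lemma}
\begin{proof}
By \eqref{eq-relations} we have $e_j^3=0$, and $V$ has the stated property. Moreover $e_j\cdot H^6(P)=0$, since $L_j$ is $4$-dimensional. For $v=\sum_i a_ih_i+sx+\sum_jb_je_j$ this gives
\begin{align*}
\int_{X_d}v^4=12\,a_1\Phi,\qquad\text{where }\Phi=2a_2a_3s-a_2(b_1^2+b_2^2)-a_3(b_3^2+b_4^2).
\end{align*}
Let $V'$ be a $5$-dimensional subspace on which $v^3=0$. The differential of the polynomial $a_1\Phi$ then vanishes at every point of $V'$. That is, $\Phi=0$ and $a_1\,\mathrm{grad}\,\Phi=0$ on $V'$. Put $V''=V\cap V'$, so that $\dim V''\geq2$.

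If $a_1$ does not vanish identically on $V'$, then $\mathrm{grad}\,\Phi$ does. The derivatives with respect to $a_2$ and $a_3$ show that all $b_j$ vanish on $V''$, and so $V''\subseteq\RR x$. This is impossible, and therefore $a_1=0$ on $V'$.

For $v'\in V'$ and $v''\in V''$ the coefficient of $t^2$ in $\Phi(v'+tv'')$ is zero. So the quadratic form
\begin{align*}
a_2(v')(b_1^2+b_2^2)+a_3(v')(b_3^2+b_4^2)
\end{align*}
vanishes on $V''$ for every $v'\in V'$. If $(a_2,a_3)$ has rank two on $V'$, this gives $V''\subseteq\RR x$ once more. If it has rank one, then $V''$ is a hyperplane in $V$. But one of the above forms is definite on a $2$-plane in $V$, and this plane meets $V''$ non-trivially. Hence $a_2=a_3=0$ on $V'$, which means $V'=V$.
\end{proof}

\section{Pentagons on $X_d$}\label{sec-computation}

We keep the notation of the previous section, and we identify $H^8(X_d;\RR)$ with $\RR$ by integration. Let $V_{\ZZ}=V\cap H^2(X_d;\ZZ)$ be the lattice spanned by $x,e_1,\ldots,e_4$. The remaining parts of Theorem \ref{thm-eight} will follow from the next result.

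\begin{theorem}\label{thm-pentagon}
The numbers $\Pi(v)$, where $v$ ranges over the pentagons with entries in $V_{\ZZ}$, generate the subgroup $d\ZZ$ of $\RR$.
\end{theorem}

We begin by choosing forms on $P$. Let $D_0,D_{\infty}\subseteq S$ and $D_c\subseteq S^2$ be small round closed discs about $0$, $\infty$, and $c$, with $S\times D_0$ and $S\times D_{\infty}$ contained in $O$. Choose pairwise disjoint closed tubular neighbourhoods $U_j$ of the $L_j$ with
\begin{align*}
U_3=S\times D_0\times S\times D_c,\qquad U_4=S\times D_{\infty}\times S\times D_c.
\end{align*}
Let $\sigma_0$, $\sigma_{\infty}$, and $\sigma_c$ be rotation invariant $2$-forms of integral one, supported in the interiors of the three discs. Then $\tau_3=\sigma_0\sigma_c$ and $\tau_4=\sigma_{\infty}\sigma_c$ are Thom forms of $L_3$ and $L_4$. Let $\tau_1$ and $\tau_2$ be Thom forms of $L_1$ and $L_2$, supported in the interiors of $U_1$ and $U_2$.

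Since $x$ vanishes on each $L_j$, it is represented by a form $\xi$ which vanishes on all $U_j$. By the computations preceding \eqref{eq-relations} there are $3$-forms on $P$ with
\begin{align*}
\dd\kappa=\tau_1-\tau_2,\qquad\dd\kappa'=\tau_3-\tau_4,\qquad\dd\gamma=\xi^2.
\end{align*}
As $H^3(U_j)=0$, we can change them by exact forms so that
\begin{align}\label{eq-normalization}
\kappa=0\text{ on }U_3\cup U_4,\qquad\kappa'=0\text{ on }U_1\cup U_2,\qquad\gamma=0\text{ on all }U_j.
\end{align}

\begin{lemma}\label{lem-linking}
The number $I:=\int_P\xi\kappa\kappa'$ equals $\pm d$.
\end{lemma}
\begin{proof}
Let $\vartheta$ be the primitive of $\sigma_0-\sigma_{\infty}$ on the second factor of $N$ which is a radial function times $\dd\theta_2$. It equals $\dd\theta_2$ outside of $D_0\cup D_{\infty}$. Let also $\sigma$ be a $2$-form of integral one on $S^2$ which is invariant under $R_a$ and vanishes on $D_c$.

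\begin{claim}\label{claim-reduction}
There is a $1$-form $\beta_1$ on $N$ with $\dd\beta_1=\phi^{\ast}\sigma$ and $I=\int_N\vartheta\,(\phi^{\ast}\sigma_c)\,\beta_1$.
\end{claim}

\noindent Since $\xi\,\dd\kappa=0$, adding an exact form to $\kappa'$ does not change $I$. On the submanifold $W$ from \eqref{eq-W} both $\kappa'$ and $\vartheta\sigma_c$ are primitives of $\tau_3-\tau_4$, and $H^3(W)=0$. For the purpose of computing $I$ we may thus give up \eqref{eq-normalization} and assume that $\kappa'|_W=\vartheta\sigma_c$.

The form $\xi\kappa'$ is closed and $H^5(P)=0$, so $\xi\kappa'=\dd\zeta$ for some $4$-form $\zeta$. This form is closed on $U_1$ and $U_2$, because $\xi$ vanishes there. Stokes' theorem and the defining property of Thom forms give
\begin{align*}
I=\int_P\kappa\,\dd\zeta=\int_P(\tau_1-\tau_2)\,\zeta=\int_{L_1}\zeta-\int_{L_2}\zeta.
\end{align*}
As $L_1$ and $L_2$ are homologous in $W$, we may replace $\zeta$ on the right by any primitive of $\xi\kappa'$ on $W$.

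To find one, write $\xi|_W=\sigma-\dd\beta$. Both $\xi$ and $\sigma$ vanish on the simply-connected sets $W\cap U_3$ and $W\cap U_4$, so we may choose $\beta$ to vanish there too. Then $\dd(\vartheta\sigma_c)\,\beta=0$. Since also $\sigma_c\sigma=0$, we have on $W$
\begin{align*}
\dd(\vartheta\sigma_c\beta)=-\vartheta\sigma_c\,\dd\beta=\xi\kappa'.
\end{align*}
The form $\vartheta\sigma_c\beta$ vanishes on $L_2$. Let $\beta_1$ be the restriction of $\beta$ to $L_1\cong N$. It satisfies $\dd\beta_1=\phi^{\ast}\sigma$, because $\xi$ vanishes on $L_1$, and the claim follows.\hfill$\blacksquare$
\medskip

The forms $\vartheta$, $\phi^{\ast}\sigma_c$, and $\phi^{\ast}\sigma$ are $T^2$-invariant. After averaging we may therefore assume that $\beta_1$ is invariant as well. Let $\partial_1$ be the vector field generating the first circle action on $N$, and let $Z$ generate the rotations $R_a$ of $S^2$. The map $\phi$ sends $\partial_1$ to $Z$. Define functions $\mu$ and $\mu_c$ on $S^2$ by
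\begin{align*}
\dd\mu=-\iota_Z\sigma,\qquad\dd\mu_c=-\iota_Z\sigma_c,\qquad\mu(a)=\mu_c(a)=0.
\end{align*}
Then $\mu_c$ vanishes outside of $D_c$. The function $\mu$ is constant on $D_c$, and its value there is $\pm\int_{S^2}\sigma=\pm1$.

\begin{claim}\label{claim-moment}
We have $\iota_{\partial_1}\beta_1=\mu\circ\phi$.
\end{claim}

\noindent By invariance, $\dd\iota_{\partial_1}\beta_1=-\iota_{\partial_1}\phi^{\ast}\sigma=\dd(\mu\circ\phi)$. Both functions vanish at the fixed points of $N$, so they agree.\hfill$\blacksquare$
\medskip

On the support of $\phi^{\ast}\sigma_c$ we have $\vartheta=\dd\theta_2$. Integrating over the orbits in Claim \ref{claim-reduction}, and using Claim \ref{claim-moment} and Stokes' theorem, we obtain
\begin{align*}
\pm I&=\int_{\RR_{>0}^2}\iota_{\partial_1}\bigl((\phi^{\ast}\sigma_c)\,\beta_1\bigr)
=\int_{\RR_{>0}^2}\bigl(-\dd(\mu_c\circ f)\,\beta_1+f^{\ast}(\mu\sigma_c)\bigr)
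=\int_{\RR_{>0}^2}f^{\ast}(\mu_c\sigma+\mu\sigma_c).
\end{align*}
Here $\mu_c\sigma=0$ and $\mu\sigma_c=\pm\sigma_c$. Since $f$ has degree $d$, the last integral is $\pm d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pentagon}]
For each $j$ choose forms $\epsilon_j$ and $\lambda_j$ as in \eqref{eq-blow-up}, supported in the preimage $\tilde U_j$ of $U_j$. Set
\begin{align*}
\tilde\kappa=\lambda_1-\lambda_2-\kappa,\qquad\tilde\kappa'=\lambda_3-\lambda_4-\kappa'.
\end{align*}
Then $\dd\tilde\kappa=\epsilon_1^2-\epsilon_2^2$ and $\dd\tilde\kappa'=\epsilon_3^2-\epsilon_4^2$. The product of any two distinct forms among $\xi,\epsilon_1,\ldots,\epsilon_4$ is zero. We also have $\xi\tilde\kappa\tilde\kappa'=\xi\kappa\kappa'$, and this form has integral $I$ over $X_d$, because $X_d\to P$ has degree one.

Let $v$ be a pentagon in $V_{\ZZ}$. Write $v_i=s_ix+\sum_jb_{ij}e_j$ and represent this class by $\alpha_i=s_i\xi+\sum_jb_{ij}\epsilon_j$. By \eqref{eq-relations}, the condition $v_iv_{i+1}=0$ says that
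\begin{align*}
p_i:=b_{i1}b_{i+1,1}=-b_{i2}b_{i+1,2}\qquad\text{and}\qquad p_i':=b_{i3}b_{i+1,3}=-b_{i4}b_{i+1,4}.
\end{align*}
So in the definition of $\Pi(v)$ we may take
\begin{align*}
\gamma_i=p_i\tilde\kappa+p_i'\tilde\kappa'+s_is_{i+1}\gamma.
\end{align*}
By \eqref{eq-normalization}, on each $\tilde U_j$ all $\gamma_i$ are multiples of one and the same $3$-form. Their products therefore vanish on the support of $\epsilon_j$, and
\begin{align*}
\Theta=\xi\sum_is_i\gamma_{i+1}\gamma_{i+3}.
\end{align*}
The coefficient of $\xi\tilde\kappa\gamma$ in this expression is
\begin{align*}
\sum_is_ip_{i+1}s_{i+3}s_{i+4}-\sum_is_is_{i+1}s_{i+2}p_{i+3}=0,
\end{align*}
as one sees by replacing $i$ with $i+3$ in the second sum. In the same way the coefficient of $\xi\tilde\kappa'\gamma$ vanishes. Thus
\begin{align*}
\Pi(v)=I\cdot\sum_is_i\,(p_{i+1}p'_{i+3}-p'_{i+1}p_{i+3})\in I\ZZ.
\end{align*}
For the pentagon
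\begin{align*}
(v_1,\ldots,v_5)=(x,\ e_1-e_2,\ e_1+e_2,\ e_3-e_4,\ e_3+e_4)
\end{align*}
the only non-zero coefficients are $s_1=p_2=p_4'=1$, so $\Pi(v)=I$. Now apply Lemma \ref{lem-linking}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-eight}]
Part (1) is Proposition \ref{prop-same-graph}. Part (2) follows from Theorem \ref{thm-pentagon} and Proposition \ref{prop-pentagon}. A homotopy equivalence $X_d\to X_{d'}$ can be taken to be smooth. It has degree $\pm1$, and by Lemma \ref{lem-V} it identifies the two lattices $V_{\ZZ}$. Since $\Pi$ is natural, Theorem \ref{thm-pentagon} gives $d\ZZ=d'\ZZ$, which proves (3).
\end{proof}

\section{The case that any $k$ weights are independent}\label{sec-all-k}

We now construct the manifolds of Theorem \ref{thm-all-k}. The notation of the last two sections is no longer in force. Fix an odd integer $r\geq\max(k,3)$ and put $m=r+2$. Let $T=T^r$ act on $N=\CP^r$ in the standard way. The set $N^{\circ}$ of free orbits is equivariantly diffeomorphic to $T\times\RR^r$.

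We first define a projective toric manifold $M$ of complex dimension $m$. Start with $\CP^m$ and its invariant divisors $D_0,\ldots,D_m$. Once $D_0,\ldots,D_j$ have been defined, blow up the fixed point $D_{j-m+1}\cap\ldots\cap D_j$. Call the exceptional divisor $D_{j+1}$, and keep the old names for the strict transforms. Then $D_{j-m+2}\cap\ldots\cap D_{j+1}$ is again a fixed point, so we can continue. Let $M$ be the manifold obtained when the last index is $J=4(m+1)+r-1$. By construction, $D_i$ and $D_j$ are disjoint if $|i-j|>m$. Put
\begin{align*}
p=D_{J-m+1}\cap\ldots\cap D_J,\qquad C_i=D_{J-r+i}\ \ (1\leq i\leq r),\qquad A_i=D_{i(m+1)}\ \ (1\leq i\leq3).
\end{align*}
All $C_i$ pass through the fixed point $p$. The $A_i$ are disjoint from each other and from all $C_j$. The point $D_0\cap\ldots\cap D_{m-1}$ is never blown up, so the classes of the remaining divisors $D_m,\ldots,D_J$ form a basis of $H^2(M;\ZZ)$. This basis contains the classes of all $A_i$ and $C_j$.

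Let $\mathcal{F}$ be the blow-up of $M\times M$ along the diagonal. It is a projective manifold on which the torus $T^m$ of $M$ acts diagonally. The first projection $\mathcal{F}\to M$ is an equivariant smooth fiber bundle, whose fiber over $y$ is the blow-up of $M$ at $y$. We denote the fiber over $p$ by $F$. It is a toric manifold.

Let $T$ act on $M$ and $\mathcal{F}$ through a homomorphism $\rho\colon T\to T^m$ with the following properties.
\begin{enumerate}
\item[(a)] At each fixed point of the toric manifold $Y_0:=N\times F$, any $r$ weights of $T$ are linearly independent.
\item[(b)] The weights of $T$ on the normal lines of $C_1,\ldots,C_r$ at $p$ are linearly independent.
\end{enumerate}
These conditions ask that finitely many determinants, which are polynomials in the entries of $\rho$, be non-zero. None of them vanishes identically, because the weights of $T^m$ at a fixed point of $M$ or $F$ form a basis and can thus be pulled back to arbitrary linear forms. So $\rho$ exists.

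Given $\alpha\in\pi_r(M,p)$, represent it by a smooth map $f\colon\RR^r\to M$ which equals $p$ outside of a compact set. Let $\phi_{\alpha}\colon N\to M$ be the smooth equivariant map which is given by $(t,s)\mapsto t\cdot f(s)$ on $N^{\circ}$ and equals $p$ elsewhere. We define
\begin{align*}
Y_{\alpha}:=\phi_{\alpha}^{\ast}\mathcal{F}.
\end{align*}
This is an equivariant bundle over $N$ with fiber $F$, so it is closed and simply-connected.

\begin{proposition}\label{prop-Y}
The manifold $Y_{\alpha}$ is a Hamiltonian $T$-manifold which agrees with $Y_0$ near the set of non-free orbits. It is of type GKM$_r$, and it has the same graph and the same rational cohomology ring as $Y_0$.
\end{proposition}
\begin{proof}
An invariant K\"ahler form of $\mathcal{F}$ pulls back to a closed invariant form on $Y_{\alpha}$ which is non-degenerate on the fibers. So Proposition \ref{prop-thurston} applies. All non-free orbits lie over $N-N^{\circ}$, and $\phi_{\alpha}$ is constant near this set. The remaining assertions follow from (a) and Proposition \ref{prop-hamiltonian}.
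\end{proof}

The set $N-N^{\circ}$ contains a coordinate hyperplane $\CP^{r-1}$. Let $Q$ be the one-point compactification of $N^{\circ}$. Then $\phi_{\alpha}$ factors as
\begin{align*}
N\xrightarrow{\ q\ }N/\CP^{r-1}=S^{2r}\xrightarrow{\ \delta_Q\ }Q\xrightarrow{\ g_{\alpha}\ }M,
\end{align*}
where $g_{\alpha}$ is equivariant. We put $\delta_{\alpha}=g_{\alpha}\circ\delta_Q$, and we use the same symbol for its class in $\pi_{2r}(M)\otimes\QQ$.

\begin{lemma}\label{lem-many-lines}
There are infinitely many $\alpha\in\pi_r(M)$ for which the classes $\delta_{\alpha}\in\pi_{2r}(M)\otimes\QQ$ are pairwise linearly independent.
\end{lemma}
\begin{proof}
We write $(-)_T$ for the Borel construction. The space $Q$ is simply-connected, being an $r$-fold suspension. The map $\delta_Q$ is an isomorphism on $H_{2r}$, so its class is non-zero in $\pi_{2r}(Q)\otimes\QQ\cong\pi_{2r}(Q_T)\otimes\QQ$. Moreover, $Q$ arises from a fixed point by attaching one free cell $T\times D^r$. Hence $Q_T\simeq BT\vee S^r$, where $BT$ comes from the fixed point and $S^r\subseteq Q$ is the closure of $\{0\}\times\RR^r$.

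The equivariant Thom class of each of the divisors $C_i$ and $A_i$ defines a map $M_T\to\CP^{\infty}$ which is constant outside of the Borel construction of a thin invariant tubular neighbourhood. By the disjointness noted above, these maps combine to a map
\begin{align*}
\Psi\colon M_T\to(\CP^{\infty})^r\vee Z,\qquad\text{where }Z=\CP^{\infty}\vee\CP^{\infty}\vee\CP^{\infty}.
\end{align*}
By (b), $\Psi$ restricts to a rational equivalence from $\{p\}_T=BT$ to $(\CP^{\infty})^r$.

Let $u_1,u_2,u_3$ be the generators of $\LL(Z)$. As the classes of the $A_i$ and $C_j$ are part of a basis of $H^2(M;\ZZ)$, each $u_i$ is the image under $\Psi$ of an element of $\pi_2(M)$. Write $r-1=2l$ and consider
\begin{align*}
y=(\operatorname{ad}[u_1,u_2])^{l-1}[u_1,u_3]\in\LL(Z)_{r-1}.
\end{align*}
This element is non-zero, since the word $(u_1u_2)^{l-1}u_1u_3$ occurs in it with coefficient one. Let $y'$ be obtained from $y$ by interchanging $u_1$ and $u_2$. Then $y$ and $y'$ are linearly independent, because their degrees in $u_1$ differ. Using Whitehead products in $M$, we find for every $n\in\ZZ$ an element $\alpha_n\in\pi_r(M)$ which $\Psi$ sends to $y_n:=y+ny'$.

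Let $\Lambda$ be the enveloping algebra of $\LL((\CP^{\infty})^r)$. It is an exterior algebra on $r$ generators of degree one. The map $\Psi\circ(g_{\alpha_n})_T$ induces a homomorphism
\begin{align*}
U\LL(BT\vee S^r)\to U\LL\bigl((\CP^{\infty})^r\vee Z\bigr).
\end{align*}
It maps $U\LL(BT)$ isomorphically onto $\Lambda$, and it sends the generator of the polynomial algebra $U\LL(S^r)$ to $y_n$. The elements $y_n$ have even degree and are pairwise linearly independent. By the Poincar\'e--Birkhoff--Witt theorem, each $\QQ[y_n]\subseteq U\LL(Z)$ thus is a polynomial algebra, and any two of these algebras intersect in $\QQ$. Proposition \ref{prop-wedge} now shows that the above homomorphism is injective, and that its images for two different values of $n$ intersect in $\Lambda$.

Hence $\Psi_{\ast}\delta_{\alpha_n}$ is a non-zero element of degree $2r-1$ in the $n$-th image. As $\Lambda$ vanishes in this degree, these elements are pairwise linearly independent.
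\end{proof}

\section{Distinguishing the rational homotopy types}\label{sec-types}

It remains to recover the line spanned by $\delta_{\alpha}$, up to finite ambiguity, from the rational homotopy type of $Y_{\alpha}$. Let $E_{\alpha}=\delta_{\alpha}^{\ast}\mathcal{F}$. This is a bundle over $S^{2r}$ with fiber $F$, and $Y_{\alpha}=q^{\ast}E_{\alpha}$. For $\alpha=0$ we use the constant map, so that $E_0=S^{2r}\times F$. Our first step is to pass from $Y_{\alpha}$ to $E_{\alpha}$.

\begin{lemma}\label{lem-fibrations}
If $Y_{\alpha}$ and $Y_{\alpha'}$ are rationally homotopy equivalent, then there is a fiber-preserving homotopy equivalence $(E_{\alpha})_{\QQ}\to(E_{\alpha'})_{\QQ}$ covering a self-equivalence of $S^{2r}_{\QQ}$.
\end{lemma}

Before proving this, we describe the fiber. Put $b=b_2(M)$ and note that $b\geq3$. Then $F$ is a connected sum of $b+1$ copies of $\CP^m$, with suitable orientations. We number them from $0$ to $b$, the index $0$ belonging to the blow-up at $p$. Let $\ell_0,\ldots,\ell_b\in\pi_2(F)$ be the classes of lines in the summands, and let $x_0,\ldots,x_b$ be the dual basis of $H^2(F;\QQ)$. We have $x_ix_j=0$ for $i\neq j$. For $0<n<m$ the powers $x_0^n,\ldots,x_b^n$ are linearly independent, and the non-zero classes $x_j^m$ agree up to sign.

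\begin{proof}[Proof of Lemma \ref{lem-fibrations}]
Let $\pi$ and $\pi'$ be the rationalized projections to $N_{\QQ}$, and let $G\colon(Y_{\alpha})_{\QQ}\to(Y_{\alpha'})_{\QQ}$ be a homotopy equivalence. Since $r+1<m$, a class $v\in H^2(Y_{\alpha};\QQ)$ with $v^{r+1}=0$ restricts to zero on $F$. It therefore is a multiple of $\pi^{\ast}h$, where $h$ generates $H^2(N)$. So $G^{\ast}(\pi')^{\ast}h=\lambda\pi^{\ast}h$ for some $\lambda\in\QQ^{\times}$.

Let $\psi$ be a self-equivalence of $N_{\QQ}$ with $\psi^{\ast}h=\lambda h$. The homotopy groups of $N_{\QQ}$ lie in degrees $2$ and $2r+1$, and $H^{2r+1}(Y_{\alpha};\QQ)=0$. Thus maps from $Y_{\alpha}$ to $N_{\QQ}$ are determined up to homotopy by their effect on $H^2$, and $\pi'\circ G\simeq\psi\circ\pi$. It follows that the fibration $\pi$ is equivalent to the pullback of $\pi'$ along $\psi$. By Hopf's theorem, $q\circ\psi$ is homotopic to $q$ followed by the self-map of $S^{2r}_{\QQ}$ of degree $\lambda^r$.

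Let $\mathcal{B}$ be the classifying space of the monoid of self-maps of $F_{\QQ}$ which are homotopic to the identity. It is a simply-connected rational space. Over a simply-connected base, fibrations with fiber $F_{\QQ}$ are classified by homotopy classes of maps to $\mathcal{B}$, modulo the action of the group of homotopy self-equivalences of $F_{\QQ}$ \cite{May}. Let $\beta,\beta'\in\pi_{2r}(\mathcal{B})$ classify $(E_{\alpha})_{\QQ}$ and $(E_{\alpha'})_{\QQ}$. We have shown that $q^{\ast}\beta$ and $q^{\ast}(\lambda^r\beta')$ lie in the same orbit, and we need the same statement for $\beta$ and $\lambda^r\beta'$. So it suffices to prove that $q^{\ast}\colon\pi_{2r}(\mathcal{B})\to[N,\mathcal{B}]$ is injective.

By the Puppe sequence, two elements with the same image differ by an element which factors through the suspension $S^{2r}\to\Sigma\CP^{r-1}$ of the attaching map of the top cell of $N$. Rationally, the suspension homomorphism factors through the Hurewicz map, and $H_{2r-1}(\CP^{r-1})=0$. This suspension is therefore rationally trivial, and the two elements agree.
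\end{proof}

Next we extract an invariant from the homotopy groups of $E_{\alpha}$. The complement of a point in $F$ is homotopy equivalent to a wedge of $b+1$ copies of $\CP^{m-1}$. Hence, in degrees up to $2m-2=2r+2$, the homotopy groups of $F$ and their Whitehead products agree with those of a wedge of $b+1$ copies of $\CP^{\infty}$. Let $\LL$ be the homotopy Lie algebra of this wedge. It is generated by $\ell_0,\ldots,\ell_b$, and we write $\LL/(\ell_j)$ for its quotient by the ideal generated by $\ell_j$. The same discussion applies to $M$. In this range of degrees, the blow-down $F\to M$ thus identifies $\LL(M)$ with $\LL/(\ell_0)$.

\begin{lemma}\label{lem-centralizers}
Let $\eta\in\LL_{2r-1}$ and $0\leq j\leq b$.
\begin{enumerate}
\item If $[\eta,\ell_j]=0$, then $\eta$ maps to zero in $\LL/(\ell_j)$.
\item If $[\eta,\ell_i]=0$ for all $i\neq j$, then $\eta=0$.
\end{enumerate}
\end{lemma}
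\begin{proof}
We compute in $U\LL$, where $[\eta,\ell_i]=\eta\ell_i+\ell_i\eta$, using the basis of words described after Proposition \ref{prop-wedge}.

For (1), let $\eta_0$ be the sum of those terms of $\eta$ which do not contain $\ell_j$. The terms of $[\eta,\ell_j]$ containing $\ell_j$ exactly once add up to $\eta_0\ell_j+\ell_j\eta_0$. This vanishes only if $\eta_0=0$.

For (2), suppose that a word $w$ occurs in $\eta$. As $b\geq3$, there is an $i\neq j$ such that $\ell_i$ is neither the first nor the last letter of $w$. The word $w\ell_i$ then occurs in $\eta\ell_i$ but not in $\ell_i\eta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-sections}
The bundle $E_{\alpha}$ has sections $s$ and $s'$ whose classes in $\pi_{2r}(E_{\alpha})\otimes\QQ$ satisfy $[s,\ell_0]=0$ and $[s',\ell_i]=0$ for all $i\neq0$. The image of $s-s'$ in $(\LL/(\ell_0))_{2r-1}=\pi_{2r}(M)\otimes\QQ$ is $\delta_{\alpha}$.
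\end{lemma}

Note that the existence of a section makes $\pi_{\ast}(F)\to\pi_{\ast}(E_{\alpha})$ injective, so that $s-s'$ is a well-defined element of $\LL_{2r-1}$.

\begin{proof}
Let $\bl\colon E_{\alpha}\to M$ be the fiberwise blow-down. The exceptional divisors of the fibers form the projectivization of the complex vector bundle $\delta_{\alpha}^{\ast}TM$ over $S^{2r}$. This vector bundle has rank $r+2$ and so admits two pointwise independent sections. We obtain a subbundle $S^{2r}\times\CP^1\subseteq E_{\alpha}$ whose fiber represents $\ell_0$. Let $s$ be a constant section of it. Then $[s,\ell_0]=0$ and $\bl\circ s=\delta_{\alpha}$.

Now put $M'=M-\phi_{\alpha}(N)$, so that $\bl^{-1}(M')=S^{2r}\times M'$. The real dimensions of $M$ and $N$ differ by four. By transversality, $M'$ is connected and $\pi_2(M')\to\pi_2(M)$ is surjective. Spheres in $M'\subseteq F$ miss the exceptional divisor over $p$, so each of $\ell_1,\ldots,\ell_b$ is represented by such a sphere. A constant section $s'$ of $S^{2r}\times M'$ therefore satisfies $[s',\ell_i]=0$ for $i\neq0$. Since $\bl\circ s'$ is constant, we have $\bl_{\ast}(s-s')=\delta_{\alpha}$.
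\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all-k}]
Call an index $j$ \emph{admissible} for $\alpha$ if there are $s,s'\in\pi_{2r}(E_{\alpha})\otimes\QQ$ which have the same non-zero image in $\pi_{2r}(S^{2r})\otimes\QQ$ and satisfy
\begin{align*}
[s,\ell_j]=0,\qquad[s',\ell_i]=0\quad\text{for all }i\neq j.
\end{align*}
In that case let $\Delta_j(\alpha)\subseteq\LL/(\ell_j)$ be the subspace spanned by the image of $s-s'$. It does not depend on $s$ and $s'$. Indeed, a second pair can be scaled to have the same image in $\pi_{2r}(S^{2r})\otimes\QQ$, and then Lemma \ref{lem-centralizers} applies to the differences. By Lemma \ref{lem-sections}, the index $0$ is admissible for every $\alpha$, and $\Delta_0(\alpha)=\QQ\delta_{\alpha}$.

Suppose that $Y_{\alpha}$ and $Y_{\alpha'}$ are rationally homotopy equivalent. The equivalence provided by Lemma \ref{lem-fibrations} restricts to a self-equivalence of $F_{\QQ}$. The non-zero multiples of the $x_j$ are the only classes $v\in H^2(F;\QQ)$ for which $v\cdot H^2(F;\QQ)$ is one-dimensional, so this self-equivalence permutes the lines $\QQ x_j$. As the $x_j^m$ agree up to sign, so do the scaling factors. Hence it acts on $\ell_0,\ldots,\ell_b$ as a scalar multiple of a signed permutation $w$. Since the $\ell_j$ generate $\LL$, it acts on $\LL_{2r-1}$ as a scalar multiple of the automorphism induced by $w$. If $w\ell_0=\pm\ell_j$, it follows that $j$ is admissible for $\alpha'$ and that
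\begin{align}\label{eq-invariant}
\QQ\delta_{\alpha}=w^{-1}\bigl(\Delta_j(\alpha')\bigr).
\end{align}

For fixed $\alpha'$ there are only finitely many possibilities for the right-hand side. So each rational homotopy type contains $Y_{\alpha}$ for only finitely many of the elements $\alpha$ in Lemma \ref{lem-many-lines}, and infinitely many types occur.

Finally, let $\delta_{\alpha}\neq0$ and suppose that $Y_{\alpha}$ is formal. The K\"ahler manifold $Y_0$ is formal too, and it has the same rational cohomology ring. Thus $Y_{\alpha}$ and $Y_0$ are rationally homotopy equivalent. But in the product $E_0$ we can take both $s$ and $s'$ to be a constant section, so $\Delta_j(0)=0$ for all $j$. This contradicts \eqref{eq-invariant}. Hence $Y_{\alpha}$ is not formal, and together with Proposition \ref{prop-Y} this proves the theorem.
\end{proof}

\begin{thebibliography}{DGMS75}

\bibitem[AK20]{AmannKollross}
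M.~Amann and A.~Kollross, \emph{Equivariant formality of the isotropy action on $\ZZ_2\oplus\ZZ_2$-symmetric spaces}, arXiv:2002.07645.

\bibitem[AZ23]{AmannZoller}
M.~Amann and L.~Zoller, \emph{The toral rank conjecture and variants of equivariant formality}, J. Math. Pures Appl. \textbf{173} (2023).

\bibitem[BT00]{BabenkoTaimanov}
I.~K.~Babenko and I.~A.~Taimanov, \emph{On nonformal simply connected symplectic manifolds}, Siberian Math. J. \textbf{41} (2000).

\bibitem[CF18]{CarlsonFok}
J.~D.~Carlson and C.-K.~Fok, \emph{Equivariant formality of isotropy actions}, J. Lond. Math. Soc. (2) \textbf{97} (2018); arXiv:1511.06228.

\bibitem[DGMS75]{DGMS}
P.~Deligne, P.~Griffiths, J.~Morgan, and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975).

\bibitem[Del88]{Delzant}
T.~Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France \textbf{116} (1988).

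\bibitem[FHT01]{FHT}
Y.~F\'elix, S.~Halperin, and J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[FOT08]{FOT}
Y.~F\'elix, J.~Oprea, and D.~Tanr\'e, \emph{Algebraic models in geometry}, Oxford University Press, 2008.

\bibitem[FM08]{FernandezMunoz}
M.~Fern\'andez and V.~Mu\~noz, \emph{An 8-dimensional nonformal, simply connected, symplectic manifold}, Ann. of Math. (2) \textbf{167} (2008).

\bibitem[Fok26]{Fok}
C.-K.~Fok, \emph{Equivariant formality and representation theory}, arXiv:2609.00448.

\bibitem[Fra59]{Frankel}
T.~Frankel, \emph{Fixed points and torsion on K\"ahler manifolds}, Ann. of Math. (2) \textbf{70} (1959).

\bibitem[Goe12]{Goertsches}
O.~Goertsches, \emph{The equivariant cohomology of isotropy actions on symmetric spaces}, Doc. Math. \textbf{17} (2012).

\bibitem[GH16]{GoertschesNoshari}
O.~Goertsches and S.~Hagh Shenas Noshari, \emph{Equivariant formality of isotropy actions on homogeneous spaces defined by Lie group automorphisms}, J. Pure Appl. Algebra \textbf{220} (2016).

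\bibitem[GKZ20]{GKZ-six}
O.~Goertsches, P.~Konstantis, and L.~Zoller, \emph{GKM theory and Hamiltonian non-K\"ahler actions in dimension 6}, Adv. Math. \textbf{368} (2020).

\bibitem[GKZ22]{GKZ-rigid}
O.~Goertsches, P.~Konstantis, and L.~Zoller, \emph{GKM manifolds are not rigid}, Algebr. Geom. Topol. \textbf{22} (2022).

\bibitem[GKZ23]{GKZ-fibrations}
O.~Goertsches, P.~Konstantis, and L.~Zoller, \emph{Realization of GKM fibrations and new examples of Hamiltonian non-K\"ahler actions}, Compos. Math. \textbf{159} (2023).

\bibitem[GKM98]{GKM}
M.~Goresky, R.~Kottwitz, and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998).

\bibitem[GS89]{GuilleminSternberg}
V.~Guillemin and S.~Sternberg, \emph{Birational equivalence in the symplectic category}, Invent. Math. \textbf{97} (1989).

\bibitem[Hag23]{Noshari}
S.~Hagh Shenas Noshari, \emph{On the equivariant cohomology of $\ZZ_2\times\ZZ_k$-symmetric spaces}, arXiv:2302.12151.

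\bibitem[Kar99]{Karshon}
Y.~Karshon, \emph{Periodic Hamiltonian flows on four dimensional manifolds}, Mem. Amer. Math. Soc. \textbf{141} (1999).

\bibitem[KT14]{KarshonTolman}
Y.~Karshon and S.~Tolman, \emph{Classification of Hamiltonian torus actions with two-dimensional quotients}, Geom. Topol. \textbf{18} (2014).

\bibitem[Ked05]{Kedra}
J.~K\k{e}dra, \emph{Evaluation fibrations and topology of symplectomorphisms}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem[LP21]{LindsayPanov}
N.~Lindsay and D.~Panov, \emph{Symplectic and K\"ahler structures on $\CP^1$-bundles over $\CP^2$}, Selecta Math. (N.S.) \textbf{27} (2021).

\bibitem[May75]{May}
J.~P.~May, \emph{Classifying spaces and fibrations}, Mem. Amer. Math. Soc. \textbf{1} (1975), no.~155.

\bibitem[McD84]{McDuff-examples}
D.~McDuff, \emph{Examples of simply-connected symplectic non-K\"ahlerian manifolds}, J. Differential Geom. \textbf{20} (1984).

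\bibitem[McD08]{McDuff-blowup}
D.~McDuff, \emph{The symplectomorphism group of a blow up}, Geom. Dedicata \textbf{132} (2008).

\bibitem[MS17]{McDuffSalamon}
D.~McDuff and D.~Salamon, \emph{Introduction to symplectic topology}, third ed., Oxford University Press, 2017.

\bibitem[NN21]{NagyNordstrom}
C.~Nagy and J.~Nordstr\"om, \emph{Rational homotopy and simply-connected 8-manifolds}, preprint, 2021.

\bibitem[NM78]{NeisendorferMiller}
J.~Neisendorfer and T.~Miller, \emph{Formal and coformal spaces}, Illinois J. Math. \textbf{22} (1978).

\bibitem[Thu76]{Thurston}
W.~P.~Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976).

\bibitem[Tol98]{Tolman}
S.~Tolman, \emph{Examples of non-K\"ahler Hamiltonian torus actions}, Invent. Math. \textbf{131} (1998).

\bibitem[Woo98]{Woodward}
C.~Woodward, \emph{Multiplicity-free Hamiltonian actions need not be K\"ahler}, Invent. Math. \textbf{131} (1998).

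\end{thebibliography}
\end{document}
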